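\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\sfi}{\mathsf{i}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\let\leq\leqslant
\let\geq\geqslant
\let\moins\smallsetminus

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Stokes matrices at coalescing points]{Stokes matrices at coalescing points:\\ an elementary proof of the vanishing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
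\subjclass[2020]{34M40, 34M56}
\keywords{Stokes matrix, isomonodromic deformation, coalescence}

\begin{abstract}
By a theorem of G.\,Cotti, B.\,Dubrovin and D.\,Guzzetti, if an isomonodromic deformation remains holomorphic where two eigenvalues of its leading term meet, the Stokes multipliers between these eigenvalues are zero. We deduce this from the definition of the Stokes matrices by one application of Gronwall's inequality and a connectedness argument.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The subject of this note is the vanishing statement in \cite[Th.\,1.1]{CDG19}, in the form given to it by C.\,Sabbah in \cite[\S3]{Sab22}. It is stated below as Theorem~\ref{th:CDG}. G.\,Cotti, B.\,Dubrovin and D.\,Guzzetti obtain it by extending the formal solution, and then the sectorial solutions with their asymptotic expansions, to the locus where the eigenvalues $u_1,\dots,u_n$ of the leading term coalesce (see also \cite{Guz18}). A second proof, by D.\,Guzzetti \cite{Guz21}, analyses the Laplace dual Fuchsian system, an idea which appears for Frobenius manifolds in \cite[\S2.5]{GGI16}. The proof of \cite{Sab22} combines the extension of the formal solution with middle extensions of $\mathcal D$-modules, the topological computation of Stokes matrices in \cite{DHMS20} and a stationary phase formula with parameters. Related results are derived in \cite{Sab21} from the theorems of Kedlaya and Mochizuki.

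Our proof uses no Laplace transformation, no formal solution at the coalescing points and no asymptotic expansion with parameters. From the theory of irregular singularities it takes only what is needed to define the Stokes matrices, namely the existence of canonical solutions for a \emph{single} equation with \emph{distinct} eigenvalues. There are three steps.
\begin{itemize}
\item
By integrability, the canonical solutions attached to the various values of $u$ are bases of one vector space. Parallel transport from $u'$ to $u$ has norm $O(e^{\|u-u'\|/|z|})$. For $u'$ close to $u$ this cannot make up for a gap between two exponential factors, so certain entries of the transition matrix are zero (Section~\ref{sec:criterion}).
\item
It follows that the line spanned by the $j$-th canonical solution does not move as long as no other $u_i$ meets a certain half-line issued from $u_j$. These conditions slit the parameter space without disconnecting it, so the line is constant (Section~\ref{sec:constancy}).
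\item
The position of the zeros in the Stokes matrices is then independent of $u$. These matrices are triangular for an ordering of the indices which depends on $u$, and two coalescing indices occur in both orders (Section~\ref{sec:proof}).
\end{itemize}

The closest earlier argument is that of \cite[\S\S13--14]{CDG19}, to which we owe the general plan of following the canonical solutions while Stokes rays cross the boundary of their sector. The role of the half-lines is familiar from Laplace integrals and from the braid group action on Stokes matrices \cite{BJL81,Dub99,GGI16,Sab22}, and where no ray crosses the boundary, Lemma~\ref{lem:local} is a weak form of the isomonodromy property of \cite{JMU81}. What seems to be new is the observation that the rough bound on parallel transport, together with the connectedness of the slit domain, is enough for the whole proof.

\section{A criterion for zeros in a transition matrix}\label{sec:criterion}

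Let $U\subset\CC^n$ be a convex open set and put $\Lambda(u)=\diag(u_1,\dots,u_n)$. Let $R(u)$ be a holomorphic $n\times n$ matrix on $U$, let $D_\infty=\diag(d_1,\dots,d_n)$ be constant, and put $A_\infty=[\Lambda,R]+D_\infty$. In this section and the next, we suppose that the connection with matrix
\begin{equation}\label{eq:connection}
-\rd(\Lambda/z)+A_\infty\,\frac{\rd z}{z}-[\rd\Lambda,R]
\end{equation}
is integrable. Its horizontal sections are the solutions of
\begin{align}
z\partial_zY&=-(\Lambda/z+A_\infty)\,Y,\label{eq:z}\\
\rd_uY&=(\rd\Lambda/z+[\rd\Lambda,R])\,Y.\label{eq:u}
\end{align}
We let $z$ vary in the universal cover $\widetilde{\CC^*}$ of $\CC^*$. As $U\times\widetilde{\CC^*}$ is simply connected, the horizontal sections on it form a vector space $V$ of dimension $n$, and a solution of \eqref{eq:z} for one value of $u$ extends uniquely to an element of $V$.

We call a pair $(u,\theta)\in U\times\RR$ \emph{admissible} if $(u_i-u_j)e^{-\sfi\theta}\notin\RR$ for all $i\neq j$. Admissible pairs form a dense open subset of $U\times\RR$. The classical existence theorem (\cite{BJL79}, recalled in \cite[\S2]{Guz18}) says that, for a fixed admissible pair, the equation \eqref{eq:z} at $u$ has a unique fundamental matrix of the form
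\begin{equation}\label{eq:canonical}
P(z)\,z^{-D_\infty}e^{\Lambda(u)/z},\qquad P(z)\to\id\ \text{ as $z\to0$ with }|\arg z-\theta|\leq\pi/2.
\end{equation}
We write $Y_{u,\theta}$ for the horizontal extension of this \emph{canonical solution} to $U\times\widetilde{\CC^*}$. Its columns form a basis of $V$, so every transition matrix $Y_{u,\theta}^{-1}Y_{u',\theta'}$ is constant. The \emph{Stokes matrices} are the transition matrices
\[
S_\pm(u,\theta)=Y_{u,\theta}^{-1}\,Y_{u,\theta\pm\pi}.
\]
They depend only on $\theta$ and on the equation \eqref{eq:z} at $u$.

We use the sup norm on $\CC^n$ and the associated operator norm on matrices.

\begin{lemma}\label{lem:criterion}
Let $v\in U$, $\varphi\in\RR$ and $i\neq j$ satisfy $\delta:=\re\bigl((v_i-v_j)e^{-\sfi\varphi}\bigr)>0$. Let $(u,\theta)$ and $(u',\theta')$ be admissible pairs with
\[
\|u-v\|,\ \|u'-v\|<\delta/4\qquad\text{and}\qquad|\theta-\varphi|,\ |\theta'-\varphi|\leq\pi/2.
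\]
Then the matrix $K=Y_{u,\theta}^{-1}Y_{u',\theta'}$ satisfies $K_{ij}=0$.
\end{lemma}

\begin{proof}
Take $z$ with $\arg z=\varphi$ and $|z|=r$. Along the segment $u(t)=u'+t(u-u')$, $t\in[0,1]$, the equation \eqref{eq:u} reads
\[
\partial_tY=\bigl(N/z+[N,R(u(t))]\bigr)Y,\qquad N=\Lambda(u-u').
\]
Since $R$ is bounded on the segment, Gronwall's inequality shows that the transport matrix $T(z)$ from $t=0$ to $t=1$ satisfies $\|T(z)\|\leq Ce^{\|u-u'\|/r}$, with $C$ independent of $r$. Let $P$ and $Q$ be the first factors in \eqref{eq:canonical} for $(u,\theta)$ and $(u',\theta')$. Both tend to $\id$ as $r\to0$. Evaluating $K$ at the point $(u,z)$ gives
\[
K=e^{-\Lambda(u)/z}z^{D_\infty}\cdot P(z)^{-1}\,T(z)\,Q(z)\cdot z^{-D_\infty}e^{\Lambda(u')/z}.
\]
Hence, for small $r$,
\[
|K_{ij}|\leq C'\,r^{\re(d_i-d_j)}\exp\frac{\re\bigl((u'_j-u_i)e^{-\sfi\varphi}\bigr)+\|u-u'\|}{r}.
\]
The numerator is at most $-\delta+2\|u-v\|+2\|u'-v\|<0$, so the right-hand side tends to $0$ with $r$.
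\end{proof}

The case $u=u'=v$, $\theta'=\theta\pm\pi$, $\varphi=\theta\pm\pi/2$ is the usual triangularity of the Stokes matrices.

\begin{corollary}\label{cor:triangular}
If $(u,\theta)$ is admissible and $\pm\im\bigl((u_i-u_j)e^{-\sfi\theta}\bigr)>0$, then $S_\pm(u,\theta)_{ij}=0$.\qed
\end{corollary}

\section{Constancy of the lines of canonical solutions}\label{sec:constancy}

For an admissible pair $(u,\theta)$, let $L_j(u,\theta)\subset V$ be the line spanned by the $j$-th column of $Y_{u,\theta}$. Consider the open set
\[
W_j=\bigl\{(v,\theta)\in U\times\RR\bigm| v_i\notin v_j-\RR_{\geq0}\,e^{\sfi\theta}\text{ for all }i\neq j\bigr\},
\]
which contains all admissible pairs.

\begin{lemma}\label{lem:local}
The map $L_j$ extends to a locally constant map on $W_j$.
\end{lemma}

\begin{proof}
Let $(v,\theta)\in W_j$. For $i\neq j$, write $v_i-v_j=\rho e^{\sfi(\theta+\alpha)}$ with $\rho>0$ and $|\alpha|<\pi$, and take $\varphi=\theta+\alpha/2$. Then $\delta=\rho\cos(\alpha/2)>0$ and $|\theta-\varphi|<\pi/2$. By Lemma~\ref{lem:criterion}, the transition matrix between any two admissible pairs in a small neighbourhood of $(v,\theta)$ satisfies $K_{ij}=0$ for all $i\neq j$. This means that $L_j$ takes a single value on the admissible pairs of that neighbourhood. As admissible pairs are dense, the lemma follows.
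\end{proof}

\begin{proposition}\label{prop:constant}
Suppose that $U$ is a product of open strips parallel to $e^{\sfi\theta}$. Then, for each $j$, the line $L_j(u,\theta)$ is the same for all $u$ such that $(u,\theta)$ is admissible.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:local}, it suffices to see that $U_j=\{v\mid(v,\theta)\in W_j\}$ is connected. Given $v\in U_j$, slide $v_j$ along the half-line $v_j-\RR_{\geq0}\,e^{\sfi\theta}$, keeping the other coordinates fixed. The point stays in $U_j$, because $v_j$ stays in its strip and its half-line only shrinks. It eventually enters the set
\[
\bigl\{v\in U\bigm|\re\bigl((v_i-v_j)e^{-\sfi\theta}\bigr)>0\text{ for all }i\neq j\bigr\},
\]
which is convex and contained in $U_j$.
\end{proof}

\section{Proof of the theorem of Cotti, Dubrovin and Guzzetti}\label{sec:proof}

We follow the notation of \cite{Sab22}. Let $\Delta\subset\CC^n$ be the union of the hyperplanes $u_i=u_j$ ($i\neq j$), and let $u^c\in\Delta$. Write $\lambda_1,\dots,\lambda_m$ for the distinct values of the coordinates of $u^c$, and $I_a^c=\{i\mid u_i^c=\lambda_a\}$. Choose $\theta^c$ such that the $m$ lines $\lambda_a+\RR e^{\sfi\theta^c}$ are distinct, and pairwise disjoint\footnote{Disjointness is implicit in the product decomposition of $\DD^c\moins\Delta$ in \cite[\S2]{Sab22}. The theorem also holds without it, see Appendix~\ref{app:domains}.} open strips $D_a^c$ containing these lines. Put
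\[
\DD^c=\prod_{a=1}^m(D_a^c)^{I_a^c}\subset\CC^n.
\]

Let $u^o\in\DD^c\moins\Delta$, and let $A_\infty^o$ be any $n\times n$ matrix, with diagonal part $D_\infty$. The universal integrable deformation of the connection with matrix $(\Lambda(u^o)/z+A_\infty^o)\,\rd z/z$, due to Malgrange (see \cite[\S VI.3]{Sab02}), is an integrable connection of the form \eqref{eq:connection}, where $R$ is holomorphic near $u^o$ with zero diagonal and $A_\infty(u^o)=A_\infty^o$. The Stokes matrices in question are $S_\pm^o=S_\pm(u^o,\theta^o)$, where $(u^o,\theta^o)$ is admissible and $\theta^o$ is close to $\theta^c$. It is enough that $e^{\sfi t}u^o\in\DD^c$ for $|t|\leq|\theta^o-\theta^c|$.

\begin{theorem}[\cite{CDG19}, \cite{Guz21}, \cite{Sab22}]\label{th:CDG}
Suppose that $A_\infty$ has a holomorphic extension to $\DD^c$ whose $(i,j)$-entry vanishes on $\{u_i=u_j\}$ whenever $i\neq j$ lie in the same set $I_a^c$. Then $(S_\pm^o)_{ij}=(S_\pm^o)_{ji}=0$ for all such $i,j$.
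\end{theorem}

\begin{proof}
The entries $R_{kl}=(A_\infty)_{kl}/(u_k-u_l)$, $k\neq l$, are holomorphic on $\DD^c$, since the numerator vanishes wherever the denominator does. By analytic continuation, \eqref{eq:connection} is integrable on $\DD^c\times\CC^*$. We may therefore take $U=\DD^c$ in the previous sections.

As $t$ goes from $0$ to $\theta^c-\theta^o$, the pair $(e^{\sfi t}u^o,\theta^o+t)$ stays admissible. So Lemma~\ref{lem:local} and Proposition~\ref{prop:constant} give $L_k(u^o,\theta^o)=L_k(u,\theta^c)$ for every $k$ and \emph{every} admissible pair $(u,\theta^c)$. In other words, $Y_{u^o,\theta^o}=Y_{u,\theta^c}\,G$ with $G$ diagonal and invertible. In the same way, $Y_{u^o,\theta^o\pm\pi}=Y_{u,\theta^c\pm\pi}\,G_\pm$ with $G_\pm$ diagonal. Thus
\[
S_\pm^o=G^{-1}S_\pm(u,\theta^c)\,G_\pm.
\]
If $i\neq j$ lie in $I_a^c$, then $u_i$ and $u_j$ range over the same strip, and we can choose $u$ so as to give $\im\bigl((u_i-u_j)e^{-\sfi\theta^c}\bigr)$ either sign. By Corollary~\ref{cor:triangular}, one choice yields $(S_+^o)_{ij}=(S_-^o)_{ji}=0$ and the other yields $(S_-^o)_{ij}=(S_+^o)_{ji}=0$.
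\end{proof}

\begin{remark}
A path which reverses this sign goes round the hyperplane $u_i=u_j$ on one side if it lies in $U_j$, and on the other side if it lies in $U_i$. The hypothesis of the theorem serves to ensure that both routes give the same continuation of horizontal sections, so that all the lines $L_k$ are constant in one and the same space~$V$.
\end{remark}

\begin{remark}
Other conventions for the Stokes matrices differ from ours by invertible diagonal factors, or use the inverses $S_\pm(u,\theta)^{-1}=S_\mp(u,\theta\pm\pi)$. The theorem covers them, because adding a multiple of $\pi$ to $\theta^c$ does not change $\DD^c$.
\end{remark}

\appendix
\section{Other parameter domains}\label{app:domains}

Theorem~\ref{th:CDG} remains true when the domain is made smaller or larger in the following ways. Neither variant is used above.

\subsection*{Convex neighbourhoods of $u^c$}
One may replace $\DD^c$ with any convex open subset $U$ containing $u^c$ and $u^o$, such as the open polydiscs of the size used in \cite{CDG19}. The last choice of $u$ in the proof can be made near $u^c$, so only the connectedness of $U_j=U\cap(\DD^c)_j$ has to be checked. The homotheties $h_s$ with centre $u^c$ and ratio $s\in(0,1]$ map $U$ into itself. They also map $(\DD^c)_j$ into itself: they multiply $v_i-v_j$ by $s$ if $u_i^c=u_j^c$, and the other indices $i$ impose no condition. Two points of $U_j$ are joined by a path $\gamma$ in $(\DD^c)_j$. For small $s$, the path $h_s\circ\gamma$ lies in $U_j$, and its ends are joined to the two given points by segments in $U_j$.

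\subsection*{Overlapping strips}
Suppose now that the strips $D_a^c$ are allowed to meet. If $R$ is holomorphic on $\DD^c$, which is the form of the hypothesis used in \cite{Sab22}, the proof needs no change. The hypothesis on $A_\infty$ alone only gives that $R$ is holomorphic, and \eqref{eq:connection} integrable, off the hyperplanes $u_k=u_l$ with $u_k^c\neq u_l^c$. The conclusion holds nevertheless.

Fix $i\neq j$ in $I_a^c$, and put $\theta=\theta^c$ and $x(\lambda)=\re(\lambda e^{-\sfi\theta})$. By Lemma~\ref{lem:local} applied to small balls, the vanishing of $(S_\pm)_{ij}$ is preserved along paths of admissible pairs. After the rotation used in the proof of Theorem~\ref{th:CDG} and translations of the coordinates parallel to $e^{\sfi\theta}$, we may thus assume that $\theta^o=\theta$, that $x(u_i^o),x(u_j^o)>0$, and that $x(u_k^o)<0$ for $k\neq i,j$. Let $U\subset\DD^c$ be the convex open set in which $u_i,u_j$ range over $D_a^c\cap\{x>0\}$ and the other $u_k$ range over small disjoint discs in $\{x<0\}$ centred at the $u_k^o$. Then $R$ is holomorphic on $U$.

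By Lemma~\ref{lem:local}, the line spanned by the $j$-th column of $Y_{u,\theta\pm\pi}$ extends to a locally constant map on $U\moins\{u_i-u_j\in\RR_{\geq0}\,e^{\sfi\theta}\}$. The same proof, applied to the entries $K_{ik}$ with $k\neq i$, gives this property for the line spanned by the $i$-th row of $Y_{u,\theta}^{-1}$, on $U\moins\{u_j-u_i\in\RR_{\geq0}\,e^{\sfi\theta}\}$. Both sets are connected: slide $u_j$, respectively $u_i$, in the direction $e^{\sfi\theta}$ and argue as in Proposition~\ref{prop:constant}. Since $S_\pm(u,\theta)_{ij}$ is the product of this row and this column, its vanishing does not depend on $u$, and Corollary~\ref{cor:triangular} applies as before.

\end{document}
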